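# Splitting of the phase transition in collective motion with abnormal agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Vicsek model with *abnormal agents*, which head against the local mean velocity. Simulations by Yan, Li, Xi and Wang showed a jump from a steady flow ($y\sim1$) to a flow that reverses at every step ($y\sim-1$). We prove that both phases occur in the $N$-agent model at high density, and that their spatially uniform forms are separated by a window of instability. Without noise the window is exactly $|n_{nm}-n_{ab}|/N<2v/\sqrt{r^2+4v^2}$, where $v$ is the speed and $r$ the sight radius. We also find the exact window with noise, which is narrower. Outside it, order lasts forever without noise and for a time exponential in $N$ with noise. Inside it, in a large cell, uniform order breaks down after a time proportional to $\ln N$, with an explicit coefficient. No kinetic closure is used.

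## I. Introduction

*Collective motion* appears in bacterial colonies, insect swarms and bird flocks, and is commonly described by the Vicsek Model (VM) [1]. In 2011, Yan *et al.* [2] added abnormal agents to the VM. They observed a transition between a steady flow and a period-two flow, and inferred that at sufficient density the phase is set by the ratio of the two populations, at any system size.

Many related mixtures have been examined. Conformist and contrarian oscillators were studied in Ref. [3], and non-aligning dissenters in Ref. [4]. In Ref. [5], identical agents choose a contrarian rule at random, and a kinetic theory predicts period doubling from the disordered state. Ref. [6] treated permanent contrarians without spatial motion. Ref. [7] gave a general theory of nonreciprocal transitions. Closest to our question are Refs. [8–10], which found spatial instabilities of ordered two-species flocks through simulations and linear analysis of kinetic or hydrodynamic equations. For one species, Ref. [11] proved that noise makes a finite flock switch between order and disorder, and Ref. [12] proved short-time mean-field results for normalized alignment.

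To our knowledge, the model of Ref. [2] at finite sight radius has had neither an exact threshold nor a proof that its phases are stable. We give both, directly for the agents. The method has precedents: the bootstrap from linear to nonlinear instability [13], the $\ln N$ lifetime of unstable mean-field states [14, 15], and the confinement of particle systems near stable ones [16].

Sec. II defines the model. Sec. III states and proves the phase diagram. Sec. IV examines the role of each parameter, and Sec. V is a summary.

## II. Model with two types of agents

### A. Rules of the model

There are $N=n_{nm}+n_{ab}$ agents in a periodic square of side $L>2r$, moving at speed $v>0$. We identify the plane with $\mathbb C$. Agent $j$ has position $x_j$, unit heading $w_j$, and type $\sigma_j=+1$ (normal) or $-1$ (abnormal). Let $K$ equal $L^2/\pi r^2$ on the disc of radius $r$ about the origin and zero elsewhere. Put

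$$V_t(x)=\frac1N\sum_jK(x-x_j(t))\,w_j(t).$$

The update is

$$x_j(t+1)=x_j(t)+vw_j(t),\qquad u_j(t+1)=\frac{V_t(x_j(t))}{|V_t(x_j(t))|},\qquad w_j(t+1)=\sigma_ju_j(t+1)e^{i\xi_j(t+1)}. \tag{1}$$

We set $u_j=1$ if the sum vanishes. The noises $\xi_j(t)$ are independent and uniform on $[-\eta,\eta]$, with $0\le\eta<\pi$. Eq. (4) of Ref. [2] is printed as $\theta\mapsto-\langle\theta\rangle$, but its text describes a reversal of the velocity, and we follow the text.

Initially all positions and headings are independent. Positions are uniform, and $w_j(0)=ae^{i\theta_j}$, where $|a|=1$ and $\theta_j$ has density $(1+b\cos\theta)/2\pi$. The bias $b\in[0,1]$ may be arbitrarily small, and $b=0$ is the start used in Ref. [2].

Let $m(t)$ be the mean heading of the normal agents. The order parameter is the scalar product $y(t)=m(t)\cdot m(t-1)$. We write

$$\mu=\frac{n_{nm}-n_{ab}}N,\qquad s=\operatorname{sign}\mu,\qquad \lambda=\mathbb E\cos\xi=\frac{\sin\eta}{\eta},\qquad \kappa=\mathbb E\cos^2\xi=\frac12+\frac{\sin2\eta}{4\eta},$$

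with $\lambda=\kappa=1$ at $\eta=0$. We let $N\to\infty$ with $L,r,v,\eta$ and $0<|\mu|<1$ fixed. Positive constants $c,C$ may depend on these parameters, but not on $N$ or $t$. The symbols $O_P$ and $o_P$ denote bounds in probability as $N\to\infty$.

### B. The two ordered phases and their perturbations

Suppose both species are spread uniformly and all $u_j=a$. Then $V_t\approx\lambda\mu a$, so the next common direction is $sa$ and $y\approx s\lambda^2$. This is *Phase 1* (steady) for $\mu>0$ and *Phase 2* (reversing) for $\mu<0$. We measure the lifetime of the phase by

$$\tau_\delta=\inf\{t\ge2:\ |y(t)-s\lambda^2|>\delta\}.$$

Areas $|A|$, averages $\langle F\rangle$, norms and convolutions with $K$ refer to the uniform probability measure on the cell. We write $\hat F(k)=\langle Fe^{-ik\cdot x}\rangle$ and $[F]=\sup|F-\langle F\rangle|$.

Let $\nu_a$ be the law of $vae^{i\xi}$, and let $\Phi_a(k)=\int e^{-ik\cdot z}\nu_a(dz)$. Lemma 2 will show that a small angle field evolves by

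$$T_aF=K*\Big(\frac{1+\mu}{2\mu}\,\nu_a-\frac{1-\mu}{2\mu}\,\nu_{-a}\Big)*F. \tag{2}$$

The two species carry the angle in opposite directions, and the minority enters with a negative weight. This can amplify a perturbation. The operator fixes constants, and its Fourier multiplier is

$$\Lambda_a(k)=\hat K(k)\Big(\operatorname{Re}\Phi_a(k)+\frac i\mu\operatorname{Im}\Phi_a(k)\Big),\qquad \hat K(k)=\frac{2J_1(r|k|)}{r|k|}, \tag{3}$$

where $J_n$ denotes a Bessel function.

Let $R(a)$ be the maximum of $|\Lambda_a(k)|$ over nonzero $k\in(2\pi/L)\mathbb Z^2$, and let $R_*=\sup_aR(a)$. The bound $|\Lambda_a|\le|\hat K|/|\mu|$ is square summable. Hence Cauchy–Schwarz gives, for any $n\ge1$ directions,

$$[T_{a_n}\cdots T_{a_1}F]\le CR_*^{\,n-1}\|F-\langle F\rangle\|_2. \tag{4}$$

## III. Phase transitions

### A. Phase transitions with respect to the number ratio

**Theorem.** *Assume $\eta=0$ or $v\le r/2$, and let*

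$$\boxed{\ \mu_c=\frac{2v\lambda}{\sqrt{r^2+4v^2\kappa}}\ } \tag{5}$$

***(A)*** *Let $|\mu|\ge\mu_c$, $L>2r$ and $\delta>0$. There are $c,C$ such that, for every $b\in(0,1]$, the following holds with probability at least $1-Ce^{-cb^2N}$.*

- *If $\eta=0$, then $\tau_\delta=\infty$ and $y(t)\to s$ exponentially fast.*
- *If $\eta>0$, then $\tau_\delta\ge e^{cN}$.*

*For $b=0$ the same holds with probability at least $c$, for all large $N$.*

***(B)*** *Let $0<|\mu|<\mu_c$. For all sufficiently large $L$ we have $R(a)>1$ for every $a$. For each fixed $a$, each $b\in(0,1]$ and each sufficiently small $\delta>0$,*

$$\tau_\delta=\frac{\ln N}{2\ln R(a)}+O_P(1). \tag{6}$$

*For arbitrary $v$, $\eta$ and $L$, the conclusion of (A) holds whenever $R_*<1$, and (6) holds whenever $R(a)>1$.*

Lemma 1 reduces the theorem to its last sentence, which is proved in the following subsections.

**Lemma 1.** *Assume $\eta=0$ or $v\le r/2$. If $|\mu|\ge\mu_c$, then $R_*<1$ for every $L$. If $0<|\mu|<\mu_c$, then $R(a)>1$ for every $a$ once $L$ is large.*

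*Proof.* By rotation take $a=1$, and consider all $k=(k_1,k_2)\ne0$. Put $z=r|k|$ and $S=-\operatorname{Im}\Phi$. Then

$$|\Lambda|^2=\hat K^2\big(|\Phi|^2+(\mu^{-2}-1)S^2\big). \tag{7}$$

For $\eta>0$, the symmetry $\xi\mapsto-\xi$ gives

$$S=\frac1\eta\int_0^\eta\sin(vk_1\cos\xi)\cos(vk_2\sin\xi)\,d\xi .$$

The integrand is odd under $\xi\mapsto\pi-\xi$, so the upper limit can be replaced by $\eta'=\min(\eta,\pi-\eta)$. Since $\sin\eta'=\sin\eta$ and $\eta'\le\frac\pi2\sin\eta'$, we get $|S|\le\lambda\min(v|k_1|,\pi/2)$. This also holds at $\eta=0$.

Let $|\mu|\ge\mu_c$. Then $\lambda^2(\mu^{-2}-1)\le r^2/4v^2+\kappa-\lambda^2$, so the bracket in (7) is at most

$$U=\frac{z^2}4+|\Phi|^2+(\kappa-\lambda^2)\min\Big(v^2k_1^2,\frac{\pi^2}4\Big).$$

Let $j_1=3.83\ldots<j_2<\cdots$ be the positive zeros of $J_1$. We use the classical facts [17]

$$J_1^2\le\frac12,\qquad \frac{2J_1(z)}z=\prod_n\Big(1-\frac{z^2}{j_n^2}\Big),\qquad \sum_nj_n^{-2}=\frac18 .$$

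If $z\ge j_1$, then $z^2/4>1+\pi^2/4$. Hence $U<z^2/2$, while $\hat K^2\le2/z^2$.

If $z<j_1$, the product gives $\hat K^2\le e^{-z^2/4}$. For $\eta=0$ we have $U=1+z^2/4<e^{z^2/4}$. For $\eta>0$, let $Z=vk\cdot e^{i\xi}$ and let $Z'$ be an independent copy. Since $\cos\xi$ and $\sin\xi$ are uncorrelated,

$$(\kappa-\lambda^2)v^2k_1^2\le\operatorname{Var}Z\le v^2|k|^2 .$$

Also $\mathbb E(Z-Z')^4\le4v^2|k|^2\cdot2\operatorname{Var}Z\le8v^4|k|^4$. Therefore

$$|\Phi|^2=\mathbb E\cos(Z-Z')\le1-(\kappa-\lambda^2)v^2k_1^2+v^4|k|^4/3 .$$

For $v\le r/2$ this gives $U\le1+z^2/4+z^4/48<e^{z^2/4}$.

In all cases $|\Lambda(k)|<1$. Since $\Lambda$ is continuous and vanishes at infinity, its modulus is bounded away from 1 on $|k|\ge2\pi/L$. So $R_*<1$.

For the second claim, expand (7) along $k_2=0$:

$$|\Lambda|^2=1+v^2\lambda^2(\mu^{-2}-\mu_c^{-2})k_1^2+O(k_1^4).$$

If $|\mu|<\mu_c$, then $|\Lambda|>1$ on some open disc. For large $L$, every rotated copy of this disc meets $(2\pi/L)\mathbb Z^2$. ∎

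### B. One step of the $N$-agent dynamics

For $t\ge1$, take a shortest arc containing all the $u_j(t)$. Let $a_t$ be its midpoint and $e_t$ its half-width. Write $u_j(t)=a_te^{i\phi_j(t)}$ with $|\phi_j|\le e_t$, and define the angle field

$$H_t(x)=\frac1{\mu N}\sum_j\sigma_jK(x-x_j(t))\,\phi_j(t).$$

Let $\mathcal A$ be the class of intersections of two balls of the periodic cell, with any centres and radii. It contains every ball and the whole cell. Let $\rho^\sigma_t$ be the empirical distribution of the positions of species $\sigma$, and put

$$d_t=\max_\sigma\sup_{A\in\mathcal A}\big|\rho^\sigma_t(A)-|A|\big| .$$

Let $\mathbb E_t$ average over the noises $\xi_j(t)$, given the past. For $t=0$ it averages over the initial headings, given the positions. Consider the variables

$$f_j=\mathbf 1_A(x_j(t))\,w_j(t)\qquad\text{or}\qquad f_j=\mathbf 1_A(x_j(t))\,\mathbf 1_{A'}(x_j(t+1)).$$

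The sampling error $\gamma_t$ is the supremum of the modulus of the species average of $f_j-\mathbb E_tf_j$, over both species, both forms and all $A,A'\in\mathcal A$. If $\eta=0$, then $\gamma_t=0$ for $t\ge1$.

We use the following standard bound [18]. Take $n$ independent points, a function $f$ with $|f|\le1$, and a class of sets $A$ of finite Vapnik–Chervonenkis dimension. The largest deviation of the sample mean of $f\mathbf 1_A$ from its expectation exceeds $g$ with probability at most $Ce^{-cng^2}$, with constants depending only on the dimension. The bound follows from symmetrization, Dudley's entropy estimate and bounded differences, and does not require identical distributions.

A periodic ball is the trace on the cell of at most nine planar discs, so $\mathcal A$ and $\mathcal A\times\mathcal A$ have finite dimension. Hence

$$\mathbb P(\gamma_t>g)\le Ce^{-cNg^2}\qquad(t\ge0,\ g>0). \tag{8}$$

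The same bound holds for $d_0$ and $d_1$, because the positions at each of these times are independent and uniform. Moreover $V_0=\frac{ba}2(1+O(d_0))+O(\gamma_0)$, where the factor $1+O(d_0)$ is real. When $d_0$ and $\gamma_0/b$ are small, it follows that

$$e_1+|a_1-a|\le C\gamma_0/b. \tag{9}$$

**Lemma 2.** *Put $q_t=d_t+e_t+\gamma_t$ and $\mathcal E_t=(d_t+e_t)e_t+\gamma_t$. If $t\ge1$ and $q_t$ is small enough, then $a_{t+1}=sa_te^{i\beta_t}$ with $\beta_t=O(e_t+\gamma_t)$. Uniformly in $j$ and $x$,*

$$\phi_j(t+1)=H_t(x_j(t))-\beta_t+O(\mathcal E_t), \tag{10}$$

$$H_{t+1}=T_{a_t}H_t-\beta_t+O(\mathcal E_t), \tag{11}$$

$$e_{t+1}\le[H_t]+C\mathcal E_t,\qquad d_{t+1}\le d_t+Ce_t+\gamma_t. \tag{12}$$

*If $\eta>0$, there is also a fixed integer $n_0$ such that*

$$d_{t+n_0}\le(1-c)d_t+C\sum_{l=t}^{t+n_0-1}(e_l+\gamma_l). \tag{13}$$

*Proof.* By the definition of $\gamma_t$,

$$\frac{V_t(x)}{\lambda\mu a_t}=\frac1{\mu N}\sum_j\sigma_jK(x-x_j)e^{i\phi_j}+O(\gamma_t).$$

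The real part is $1+O(q_t)$, and the imaginary part is $H_t+O(e_t^3+\gamma_t)$. Since $|H_t|\le Ce_t$, the argument is $H_t+O(\mathcal E_t)$. Let $\beta_t$ be the midpoint of the range of this argument over the agents. This gives the formula for $a_{t+1}$, Eq. (10), and the bound on $e_{t+1}$.

The step of agent $j$ differs from $\sigma_jva_te^{i\xi_j}$ by at most $ve_t$. Let $B,B'$ be balls. The fraction of species $\sigma$ with $x_j(t)\in B$ and $x_j(t+1)\in B'$ equals

$$\int|B\cap(B'-z)|\,\nu_{\sigma a_t}(dz)+O(q_t). \tag{14}$$

Indeed, passing to the conditional mean costs $\gamma_t$. Changing the radius of $B'$ by $\pm ve_t$ gives upper and lower bounds in which all steps have law $\nu_{\sigma a_t}$. Replacing $\rho_t^\sigma$ by area then costs $d_t$, and restoring the radius costs $Ce_t$.

Now insert (10) in the definition of $H_{t+1}$. The function $H_t-\beta_t$ is a combination of indicators of balls, whose coefficients have absolute sum $O(e_t+\gamma_t)$. Applying (14) to each ball gives $T_{a_t}(H_t-\beta_t)$ with error $O((e_t+\gamma_t)q_t)=O(\mathcal E_t)$. This proves (11).

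Let $A^\pm$ be $A\in\mathcal A$ with both radii changed by $\pm ve_t$. The same comparison gives

$$(\nu_{\sigma a_t}*\rho^\sigma_t)(A^-)-\gamma_t\le\rho^\sigma_{t+1}(A)\le(\nu_{\sigma a_t}*\rho^\sigma_t)(A^+)+\gamma_t. \tag{15}$$

Since $\mathcal A$ is invariant under translations, this proves the bound on $d_{t+1}$, and (15) can be iterated.

Let $\eta>0$. The map $(\xi,\xi')\mapsto v(ae^{i\xi}+a'e^{i\xi'})$ has nonzero Jacobian somewhere in $(-\eta,\eta)^2$. So $\nu_a*\nu_{a'}$ dominates a multiple of the area measure on some disc. By compactness, the multiple and the radius can be chosen independently of $a,a'$. Enough convolutions of such measures have a density bounded below on the whole cell, wherever the discs are centred.

Thus, for some $n_0$, any convolution of $n_0$ step laws dominates $c$ times the uniform measure. It contracts the discrepancy from uniformity by the factor $1-c$. Iterating (15) $n_0$ times gives (13). ∎

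Since $m(t)=\lambda a_t+O(e_t+\gamma_t)$, the lemma also gives

$$y(t+1)=s\lambda^2+O(e_t+e_{t+1}+\gamma_t+\gamma_{t+1}). \tag{16}$$

### C. Persistence of order outside the window

Assume $R_*<\omega<\omega'<1$. Suppose that $\gamma_l\le g$ for $1\le l\le t$, with $g=0$ if $\eta=0$. Suppose also that $q_l\le\varepsilon$ for $1\le l<t$. Iterating (11) and using (4) and (12) gives

$$e_t\le C\omega^te_1+Cg+C\varepsilon\sum_{l=1}^{t-1}\omega^{t-l}e_l ,$$

and likewise at all earlier times. For a small fixed $\varepsilon$, induction yields

$$e_t\le2C(\omega'^{\,t}e_1+g). \tag{17}$$

If $\eta=0$, summing (12) gives $d_t\le d_1+Ce_1$. If $\eta>0$, Eqs. (12) and (13) give $d_t\le C(d_1+e_1+g)$. In both cases $q_t\le C(d_1+e_1+g)$.

So when $d_1+e_1+g$ is small enough, the assumption $q_l\le\varepsilon$ propagates for as long as $\gamma_l\le g$. By (16), after reducing these constants according to $\delta$, we have $|y-s\lambda^2|\le\delta$ throughout that time.

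By (8) and (9), the event $\mathcal G$ that $d_1+e_1$ is small enough has probability at least $1-Ce^{-cb^2N}$. For $\eta=0$, Eqs. (16) and (17) finish the proof. For $\eta>0$, a union bound in (8) keeps $\gamma_l\le g$ for $e^{cN}$ steps, except with exponentially small probability.

For $b=0$, compare with the bias $b=M/\sqrt N$, where $M$ is a constant so large that $\mathbb P_b(\mathcal G)\ge1/2$. The likelihood ratio of the initial data has second moment $(1+b^2/2)^N\le e^{M^2/2}$ under $\mathbb P_0$. By Cauchy–Schwarz, $\mathbb P_0(\mathcal G)\ge\frac14e^{-M^2/2}$. This proves (A). ∎

### D. Loss of uniform order inside the window

Fix $a$ with $R=R(a)>1$, and fix $b>0$. Constants may now depend on $a$ and $b$.

**Step 1: reduction to two variables.** Note that $|\Lambda_{-a}|=|\Lambda_a|$. Finitely many modes attain $R$, and all others have modulus at most some $R'\in[1,R)$. Let $X_t$ be the $L^2$ norm of the part of $H_t$ in the maximal modes. Let $Y_t$ be the norm of its remaining nonconstant part, and put $D_t=d_t+|a_t-s^{t-1}a|$.

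Shifting a disc changes its indicator on an area of the order of the shift. Hence $\|(T_a-T_{a'})F\|_\infty\le C|a-a'|\,\|F\|_\infty$. Up to errors $O((e_t+D_t)^2+\gamma_t)$, Lemma 2 and Eq. (4) therefore give

$$X_{t+1}=RX_t,\qquad Y_{t+1}\le R'Y_t,\qquad [H_{t+1}]\le C(X_t+Y_t),\qquad e_{t+1}\le[H_t],\qquad D_{t+1}\le D_t+Ce_t .$$

Choose $R'<R_1<R_2<R$. For a small fixed $\alpha>0$, put

$$Q_t=Y_t+\alpha[H_t]+\alpha^2e_t+\alpha^3D_t .$$

Then $Q_t$ is comparable to $e_t+D_t$, and $X_t\le CQ_t$. The linear terms give $Q_{t+1}\le(R'+C\alpha)Q_t+CX_t$, and we choose $\alpha$ so that $R'+C\alpha<R_1$. Whenever $Q_t$ and $\gamma_t$ are small enough,

$$|X_{t+1}-RX_t|\le C_0(Q_t^2+\gamma_t),\qquad Q_{t+1}\le R_1Q_t+C_0(X_t+\gamma_t). \tag{18}$$

**Step 2: lower bound on the lifetime.** Put $g_t=MR_1^t/\sqrt N$ and $h_t=MR^t/\sqrt N$. Let $\Omega_M$ be the event that $Q_1\le g_1$ and $\gamma_t\le g_t$ for all $t\ge1$. By (8) and (9), $\liminf_N\mathbb P(\Omega_M)\to1$ as $M\to\infty$.

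On $\Omega_M$, suppose $Q_l\le C_1h_l$ for $l<t$. Summing the first inequality of (18) gives $X_l\le Ch_l(1+C_1^2h_l)$ for $l\le t$. The second then gives $Q_t\le Ch_t(1+C_1^2h_t)$. With $C_1=2C$, induction shows that $Q_t\le C_1h_t$ as long as $h_t$ is below a small constant.

Together with (16), this proves the lower bound in (6). It also shows that $Q_t=O_P(N^{-1/2})$ for each fixed $t$.

**Step 3: the fastest mode is excited.** We claim that, for fixed $t_0\ge1$ and $z>0$,

$$\limsup_{N\to\infty}\mathbb P\big(X_{t_0}\le zR^{t_0}/\sqrt N\big)\le Cz^2, \tag{19}$$

with $C$ independent of $t_0$. Fix a maximal mode $k$. Define the centred variables

$$\chi_l=\operatorname{Im}\frac{w_l(t)-\mathbb E_tw_l(t)}{\lambda\mu a_t}\quad(t\ge1),\qquad \chi_l=\frac2b\sin\theta_l\quad(t=0).$$

Put $W_t(x)=N^{-1}\sum_lK(x-x_l)\chi_l$ and $H_0=0$, where $x_l=x_l(t)$. Retaining $W_t$ in the imaginary part of $V_t$ refines (10), for each fixed $t\ge0$, to

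$$\phi_j(t+1)=H_t(x_j)+W_t(x_j)-\beta_t+O_P(1/N),\qquad \beta_t=O_P(N^{-1/2}).$$

Insert this into

$$\hat H_{t+1}(k)=\frac{\hat K(k)}{\mu N}\sum_j\sigma_j\zeta_j\phi_j(t+1),\qquad \zeta_j=e^{-ik\cdot x_j(t+1)} .$$

For $t\ge1$, Eq. (14) shows that $H_t-\beta_t$ contributes $\Lambda_{a_t}(k)\hat H_t(k)+O_P(1/N)$. For $t=0$ it contributes $O_P(1/N)$, since the $x_j(1)$ are independent and uniform. The term $W_t$ contributes

$$\frac{\hat K(k)}{\mu N^2}\sum_{j,l}\sigma_jK(x_j-x_l)\,\zeta_j\chi_l .$$

Given the past, the pairs $(\zeta_j,\chi_j)$ are independent and bounded. Replacing $\zeta_j$ by $\mathbb E_t\zeta_j$ therefore costs $O_P(1/N)$: the diagonal has $N$ terms, and the off-diagonal sum of the differences has second moment $O(N^2)$.

Since $e_t,D_t\to0$ in probability, both species become uniformly distributed. Uniformly in $l$,

$$\frac1{\mu N}\sum_j\sigma_jK(x_j-x_l)\,\mathbb E_t\zeta_j=\ell_te^{-ik\cdot x_l}+o_P(1),$$

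where

$$\ell_t=\Lambda_{s^{t-1}a}(k)\quad(t\ge1),\qquad \ell_0=\hat K(k)\Big(J_0(v|k|)-ib\,\frac{k\cdot a}{|k|}J_1(v|k|)\Big).$$

The $o_P(1)$ error is fixed by the past, so its contribution has conditional variance $o_P(1/N)$. We obtain

$$\sqrt N\hat H_{t+1}(k)=\ell_t\big(\sqrt N\hat H_t(k)+G_t\big)+o_P(1),\qquad G_t=\frac{\hat K(k)}{\sqrt N}\sum_le^{-ik\cdot x_l}\chi_l .$$

By the Lindeberg theorem and $\langle e^{-2ik\cdot x}\rangle=0$, the conditional law of $G_t$ tends to a circular complex Gaussian with nonrandom variance. The limits at different times are therefore independent. The variance at $t=0$ is $2\hat K(k)^2/b^2$.

The inequality $|\Lambda_a(k)|>1$ forces $\hat K(k)\ne0$ and $k\cdot a\ne0$. As $J_0$ and $J_1$ have no common zero, $\ell_0\ne0$. Hence $\sqrt N\hat H_{t_0}(k)$ tends to a circular Gaussian of variance at least $cR^{2t_0}$. This proves (19).

**Step 4: growth to a fixed amplitude.** Work on $\Omega_M\cap\{X_{t_0}>zR^{t_0}/\sqrt N\}$. For large $N$, Step 2 gives $Q_t^2\le g_t$ for $t\le t_0$. Reading the first inequality of (18) backwards gives $X_t\le R^{t-t_0}X_{t_0}+Cg_t$. The second then gives

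$$Q_{t_0}\le C_2(X_{t_0}+t_0g_{t_0}),$$

with $C_2$ independent of $M,z,t_0$.

Choose $\Gamma\ge2C_2$ with $(R_2-R_1)\Gamma\ge2C_0$. Next choose a small $\varepsilon<1$ with $C_0(\Gamma^2+1)\varepsilon\le R-R_2$. Neither choice depends on $M$ or $z$. Finally choose $t_0$ with $t_0MR_1^{t_0}\le\varepsilon zR^{t_0}$. At $t=t_0$ we then have

$$Q_t\le\Gamma X_t,\qquad g_t\le\varepsilon X_t. \tag{20}$$

If (20) holds and $X_t\le\varepsilon$, then (18) gives

$$X_{t+1}\ge R_2X_t,\qquad Q_{t+1}\le(R_1\Gamma+2C_0)X_t\le\Gamma X_{t+1}.$$

So (20) persists up to and including the first time $t_*$ at which $X_{t_*}>\varepsilon$. At that time $X_{t_*}\le2R\varepsilon$.

Before $t_*$ we have $X_{t+1}/(RX_t)=1+O(X_t+g_t/X_t)$. Here $X_t$ grows geometrically and $g_t/X_t$ decays geometrically, so these errors have a bounded sum. Thus $X_t\ge czR^t/\sqrt N$ for $t_0\le t\le t_*$, and

$$t_*\le\frac{\ln N}{2\ln R}+C_z. \tag{21}$$

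Since $R_1<R$, it follows that $g_{t_*+1}\to0$.

**Step 5: the order parameter drops.** Let $t=t_*$. The function $H_t^2$ is a combination of indicators of sets in $\mathcal A$, whose coefficients have absolute sum $O(e_t^2)$. So the variance of $H_t(x_j(t))$ over the normal agents is

$$\langle H_t^2\rangle-\langle H_t\rangle^2+O(d_te_t^2)\ge\varepsilon^2-C\varepsilon^3 .$$

By (10), the variance of $\phi_j(t+1)$ over these agents is at least $\varepsilon^2/2$, provided $\varepsilon$ was chosen small and $N$ is large.

Let $\bar u$ be the mean of $u_j(t+1)$ over the normal agents. Then $|\bar u|^2$ is the mean of $\cos(\phi_j-\phi_l)$ over ordered pairs. Using $\cos x\le1-x^2/4$ for small $x$ gives $|\bar u|^2\le1-\varepsilon^2/4$. Since $|m(t+1)|\le\lambda|\bar u|+\gamma_{t+1}$ and $|m(t)|\le\lambda+\gamma_t$,

$$|y(t_*+1)|\le\lambda^2(1-\varepsilon^2/8)+o(1).$$

Hence $\tau_\delta\le t_*+1$ for every $\delta<\lambda^2\varepsilon^2/8$. For large $M$ and small $z$, the event used has probability arbitrarily close to one as $N\to\infty$. So (21) gives the upper bound in (6), which completes the proof of the theorem. ∎

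## IV. Further inspection of the thresholds

**The influence of the cell size**

Inside the window, stability depends on $L$. Take $\eta=0$, $a=1$, and let $\Delta=v^2(\mu^{-2}-\mu_c^{-2})\downarrow0$. Expanding (7) gives

$$\ln|\Lambda|^2=\Delta k_1^2-\frac{r^2}4k_2^2-B_4k_1^4+O(\Delta k_1^4+k_2^2|k|^2+|k|^6),\qquad B_4=\frac{r^2(7r^2+16v^2)}{192}.$$

By the proof of Lemma 1, the unstable set shrinks to the origin. It therefore lies in $|k|^2\le(1+o(1))\Delta/B_4$. Uniform order persists in cells with $L<(1-o(1))\,2\pi\sqrt{B_4/\Delta}$, and is lost in large cells with the same population ratio.

Maximizing over $k$ gives $\lim_{L\to\infty}2\ln R\sim\Delta^2/4B_4$. So in large cells the coefficient of $\ln N$ in (6) diverges as $(\mu_c-|\mu|)^{-2}$.

**The influence of speed and sight radius**

The window depends on $v$ and $r$ only through $v/r$. At $\eta=0$ its edges are

$$\frac{n_{ab}}{n_{nm}}=\Big(\frac{\sqrt{r^2+4v^2}\pm2v}{r}\Big)^2 .$$

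They are about $0.89$ and $1.13$ for $v/r=0.03$, and $3\pm2\sqrt2$ for $v/r=1/2$. In the latter case, an abnormal fraction of 15% already destabilizes the uniform steady flow in a large cell.

The onset of stable Phase 2 moves to larger $n_{ab}$ as $v$ increases. The window closes at $n_{ab}=n_{nm}$ as $v/r\to0$. Both trends agree with the simulations of Ref. [2].

**The influence of noise**

For $\eta>0$ we have $\lambda^2\le\kappa$ and $\lambda<1$, so (5) is strictly smaller than its noise-free value. It tends to zero as $\eta\to\pi$. Thus, for $v\le r/2$ and any $\mu\ne0$, strong enough noise stabilizes the uniform phase, with the reduced amplitude $|y|\approx\lambda^2$. A stabilizing role of noise was reported for a different mixture in Ref. [19].

**The influence of the initial positions**

The uniform start matters. Take $\eta=0$ with all headings horizontal, and place all normal agents in a disc of diameter $r$, heading right. Headings then remain horizontal, so no agent changes height.

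Suppose the horizontal strip of width $3r$ centred on the disc holds fewer than $n_{nm}$ abnormal agents. Then each normal agent always sees a positive sum, and $y\equiv1$. A compact normal minority can therefore sustain a steady flow, like the cluster in Fig. 2(a) of Ref. [2].

## V. Summary

We have determined when the two uniform phases of the VM with abnormal agents are stable at high density. The steady phase is stable at every cell size exactly when $\mu\ge\mu_c$, and the reversing phase exactly when $\mu\le-\mu_c$. Formula (5) covers all speeds without noise, and all noise levels $\eta<\pi$ when $v\le r/2$. For other parameters the criterion is given by the multiplier (3). In a large cell, entering the window changes the lifetime from infinite or at least exponential in $N$ to logarithmic.

The results concern $N\to\infty$ at fixed $L$ and $\mu\ne0$, so they do not give the position of the finite-density jump measured in Ref. [2]. For exactly isotropic initial headings we proved only ordering with positive probability outside the window. The state that follows the instability inside the window remains open.
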